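\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}_w}
\newcommand{\diam}{\operatorname{diam}_w}
\newcommand{\flood}{\operatorname{flood}_w}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\tod}{\xrightarrow{d}}
\newcommand{\topr}{\xrightarrow{p}}

\title{The limit law of the diameter of weighted random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
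Consider a sparse random graph with given degrees and i.i.d.\ edge weights. For exponential weights, Amini and Lelarge found the leading order of its weighted diameter and flooding time. We prove that these two quantities, suitably centred, converge jointly in distribution, and we identify the limit. The result holds for every minimum degree and for a large class of weight distributions, under an $x^2\log x$ moment condition on the degrees. It applies to the supercritical Erd\H os--R\'enyi graph, and for random regular graphs it proves a conjecture of Bhamidi and van der Hofstad. We also find the leading order for all weights whose tail has a positive exponential rate, allowing degrees of infinite variance.
\end{abstract}

\section{Introduction and main results}

In first passage percolation each edge of a graph receives a random positive weight, regarded as the time needed to cross it. The distance $\dist(a,b)$ is the least total weight of a path from $a$ to $b$. The \emph{flooding time} $\flood(a)$ is the largest finite distance from $a$, and the \emph{weighted diameter} $\diam(G)$ is the largest finite distance in the graph.

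On the complete graph with exponential weights, all three quantities have known limit laws. Janson \cite{J99} found those of the distance and the flooding time, and Bhamidi and van der Hofstad \cite{BH} found that of the diameter. On sparse random graphs, the limit law of the distance between two typical vertices is due to Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH10,BHH17}. The flooding time and the diameter are governed by a few exceptional vertices, and the results of \cite{DKLP,ADL,AL,MS} do not determine them to within a bounded error. In this paper we find their limit law.

\subsection{Random graphs with given degree sequence}

For each $n$, let $d_1,\dots,d_n$ be positive integers with even sum $\ell$, and let $n_k$ of them be equal to $k$. In the configuration model $G^*(n,(d_i)_1^n)$, vertex $i$ has $d_i$ half-edges and the $\ell$ half-edges are matched uniformly. Conditioning on simplicity gives the uniform simple graph $G(n,(d_i)_1^n)$. Put $q^{(n)}_k=(k+1)n_{k+1}/\ell$ and $\nu_n=\sum_k kq_k^{(n)}$.

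\begin{condition}\label{c:deg}
There is a random variable $D$ with law $(p_k)_{k\ge1}$ and finite mean $\mu$ such that, with $q_k=(k+1)p_{k+1}/\mu$:
\begin{itemize}
\item[(i)] $n_k/n\to p_k$ for every $k$, and $\ell/n\to\mu$;
\item[(ii)] $\nu_n\to\nu:=\sum_k kq_k\in(1,\infty]$;
\item[(iii)] $\lim_{A\to\infty}\limsup_n n^{-1}\sum_{i:\,d_i>A}d_i^2\log d_i=0$.
\end{itemize}
\end{condition}

Part (iii) implies $\nu<\infty$, and it is weaker than the bound on the $(2+\varepsilon)$th moment assumed in \cite{AL}. In the theorems we also suppose, as in \cite{AL}, that the minimum degree $d$ does not depend on $n$ and that $p_d>0$.

Let $\phi$ be the generating function of $q$, let $\lambda$ be its fixed point in $[0,1)$, and let $\lambda_*=\phi'(\lambda)<1$. Thus $\lambda_*=q_1$ if $d=2$, and $\lambda_*=0$ exactly when $d\ge3$.

\subsection{Main results}

The edge weights are independent copies of a random variable $w>0$.

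\begin{condition}\label{c:w}
The law of $w$ is nonarithmetic, and there is $\theta\in(0,\infty)$ such that:
\begin{itemize}
\item if $d\le2$, then $\lambda_*\E e^{\theta w}=1$, and $\E e^{sw}<\infty$ for some $s>\theta$;
\item if $d\ge3$, then $\PP(w>t+x)/\PP(w>t)\to e^{-\theta x}$ as $t\to\infty$, for every $x$.
\end{itemize}
\end{condition}

All gamma laws satisfy this condition. When $d\le2$, so do all bounded nonarithmetic laws. Define $\alpha$ by $\nu\E e^{-\alpha w}=1$, and put $\beta=\theta/\alpha$. For rate one exponential weights, $\alpha=\nu-1$ and $\theta=1-\lambda_*$. Replacing $q$ by $q^{(n)}$ defines $\alpha_n,\lambda_n,\lambda_{*n}$ and, for $d\le2$, $\theta_n$. Set
\[
m_n=\frac{\log\bigl(\ell\,\alpha\,\E[we^{-\alpha w}]\bigr)}{\alpha_n},\qquad
t_n=\begin{cases}(\log\ell)/(d\theta_n),&d\le2,\\ \inf\{t:\PP(w>t)\le\ell^{-1/d}\},&d\ge3.\end{cases}
\]
In all cases $t_n\sim(\log n)/(d\theta)$.

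Let $T$ be a Galton--Watson tree with offspring law $q$ and i.i.d.\ edge weights, and let $s(x)$ be the weighted depth of $x\in T$. Let
$W=\lim_j\sum_{|x|=j}e^{-\alpha s(x)}$.
Let $W_\circ$ be $\sum_{i\le D}e^{-\alpha w_i}W_i$ conditioned to be positive, where $D$ and the copies $w_i,W_i$ of $w,W$ are independent. Write $\cB$ for the event that at least two children of the root have infinitely many descendants, and put $I=\E[W^{-\beta};\cB]$. For $d=1$, Lemma~\ref{l:trees} shows that
\[
c_H=\lim_{t\to\infty}e^{\theta t}\,\PP\bigl(T\text{ is finite},\ w+\max_xs(x)>t\bigr)
\]
exists in $(0,\infty)$; here $w$ is independent of $T$. Define
\[
\kappa=\begin{cases}c_HI,&d=1,\\[2pt]
I^2\big/\bigl(2\theta q_1^2\,\E[we^{\theta w}]\bigr),&d=2,\\[2pt]
q_{d-1}\bigl(I\,\Gamma(1+\beta)\bigr)^d\big/\bigl(d\,\Gamma(1+d\beta)\bigr),&d\ge3,\end{cases}
\qquad \tau_n=t_n+\frac{\log\kappa}{d\theta},
\]
where $\Gamma$ is Euler's function.

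We now describe the limit. Let $(Y_i)$ be a Poisson process on $\R$ with intensity $d\theta e^{-d\theta y}\,\mathrm dy$. The letter $E$, with any indices, denotes independent rate one exponential variables. For $d\ne2$, put
\[
\zeta_{ij}=\alpha^{-1}\log E_{ij},\qquad \zeta_i=\alpha^{-1}\log E_i .
\]
For $d=2$, let $\Pi_i$ be independent stationary renewal processes on $\R$ with gap law $q_1e^{\theta x}\PP(w\in\mathrm dx)$, and put
\[
\zeta_{ij}=\max_{s\in\Pi_i,\,s'\in\Pi_j}\ \min_{\sigma,\sigma'=\pm1}\Bigl(\sigma s+\sigma's'+\frac{\log E_{ij}^{\sigma\sigma'}}{\alpha}\Bigr),\qquad
\zeta_i=\max_{s\in\Pi_i}\ \min_{\sigma=\pm1}\Bigl(\sigma s+\frac{\log E_i^\sigma}{\alpha}\Bigr).
\]
The process $(Y_i)$, the $\Pi_i$, the $E$'s and $W_\circ$ are independent.

\begin{theorem}\label{t:main}
Assume Conditions \ref{c:deg} and \ref{c:w}. Let $G_n$ be $G^*(n,(d_i)_1^n)$ or $G(n,(d_i)_1^n)$, and let $a$ be a uniform vertex conditioned to lie in the largest component. Then $0<\kappa<\infty$ and, jointly,
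\begin{align*}
\diam(G_n)-m_n-2\tau_n&\ \tod\ \sup_{i<j}\,(Y_i+Y_j+\zeta_{ij}),\\
\flood(a)-m_n-\tau_n&\ \tod\ -\alpha^{-1}\log W_\circ+\sup_i\,(Y_i+\zeta_i).
\end{align*}
Both limits are almost surely finite.
\end{theorem}

The leading order requires much less.

\begin{theorem}\label{t:lln}
Assume only parts \textup{(i)} and \textup{(ii)} of Condition~\ref{c:deg}, and suppose that $-t^{-1}\log\PP(w>t)\to c\in(0,\infty]$. Put $\theta=\sup\{s<c:\lambda_*\E e^{sw}<1\}$, and put $\alpha=\infty$ if $\nu=\infty$. Let $a,b$ be uniform vertices of $G_n=G^*(n,(d_i)_1^n)$, conditioned to lie in the largest component. Then
\[
\frac{\dist(a,b)}{\log n}\topr\frac1\alpha,\qquad
\frac{\flood(a)}{\log n}\topr\frac1\alpha+\frac1{d\theta},\qquad
\frac{\diam(G_n)}{\log n}\topr\frac1\alpha+\frac2{d\theta}.
\]
If $\nu<\infty$, the same holds for $G(n,(d_i)_1^n)$.
\end{theorem}

Let us compare these statements with earlier work. The main theorem of Amini and Lelarge \cite{AL} is the case of Theorem~\ref{t:lln} with exponential weights and a bounded $(2+\varepsilon)$th moment; see also \cite{ADL} for $d\ge3$. Under the same moment assumption, Mountford and Saliba \cite{MS} treated continuous weights with $c<\infty$ and $d\ge3$, and they remarked that their methods can be extended to smaller $d$. For $w\equiv1$ one recovers the formula of Fernholz and Ramachandran \cite{FR} for the graph diameter.

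The sharpest earlier estimate that we know of is due to Ding, Kim, Lubetzky and Peres \cite{DKLP}. For random $r$-regular graphs with exponential weights, they determined the diameter up to $O(\log\log n)$. Bhamidi and van der Hofstad \cite[Section 3.3]{BH} conjectured that the centred diameter of these graphs has a limit $\Xi_r$. They also conjectured that $r\Xi_r$ converges to the limit for the complete graph,
$\Xi=\sup_{i<j}(Y_i'+Y_j'+\log E_{ij})$, where $(Y_i')$ is Poisson with intensity $e^{-y}\mathrm dy$. Both assertions hold.

\begin{corollary}\label{c:reg}
For the uniform $r$-regular graph, $r\ge3$, with rate one exponential weights, $\diam-\bigl(\frac1{r-2}+\frac2r\bigr)\log n$ converges in distribution to
\[
\Xi_r=\sup_{i<j}\Bigl(\frac{Y_i'+Y_j'}r+\frac{\log E_{ij}}{r-2}\Bigr)+\frac1{r-2}\log\frac r{r-2}-\frac2r\log\Gamma\Bigl(1+\frac r{r-2}\Bigr).
\]
Moreover $r\Xi_r\tod\Xi$ as $r\to\infty$.
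\end{corollary}

\begin{corollary}\label{c:er}
Theorem~\ref{t:main} holds for $G(n,\mu/n)$ with fixed $\mu>1$, taking $d=1$, $D$ and $q$ Poisson with mean $\mu$, and $\mu n,\alpha,\theta$ in place of $\ell,\alpha_n,\theta_n$. In particular, for rate one exponential weights, $\diam-\bigl(\frac1{\mu-1}+\frac2{1-\lambda_*}\bigr)\log n$ converges in distribution.
\end{corollary}

For exponential weights, $\kappa$ is computed in Appendix~\ref{a:ex}. We do not obtain a limit law when Condition~\ref{c:deg}(iii) or Condition~\ref{c:w} fails, for instance for bounded weights with $d\ge3$.

\subsection{Overview of the proof and organization of the paper}

The diameter is attained between two \emph{traps}, which are small parts of the graph that take time $t_n+O(1)$ to leave. A trap is a tall tree attached to the $2$-core if $d=1$, a long path of vertices of degree two if $d=2$, and a single vertex if $d\ge3$. This picture comes from \cite{AL,BH,FR,RW}. When $d=2$, the farthest point of a trap depends on the other trap. This explains the different form of $\zeta_{ij}$ in that case.

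Section~\ref{s:fpp} gives the joint law of the distances between several typical vertices. From it we deduce that, among $g$ pairs of unexplored half-edges, some pair is joined by a path of weight at most $m_n+O(1)$, except with probability $\delta^g$. Repeated attempts are also used in \cite{MS}, after a neighbourhood of size of order $\log n$ has been grown. In Section~\ref{s:up} we instead make one attempt at each step along a bounded number of paths. This loses only a constant, and it shows that vertices outside traps can be ignored. Section~\ref{s:low} proves a Poisson limit for the traps and completes both theorems. Appendix~\ref{a:core} treats the $2$-core and the trees attached to it, and Appendix~\ref{a:ex} proves the corollaries.

\subsubsection*{Basic notation}
We write w.h.p.\ for ``with probability tending to one''. Constants $C$ do not depend on $n$ and may change from line to line, and $n$ is always large. The sum of $j$ independent copies of $w$ is $S_j$, and the total weight of a subgraph $Q$ is $w(Q)$. A half-edge is \emph{free} if its partner has not been exposed. Unless stated otherwise we work in $G^*$. Under Condition~\ref{c:deg}(i),(ii) with $\nu<\infty$, we have by \cite{J09}
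\begin{equation}\label{e:simple}
\PP(G^*\text{ is simple})\to e^{-\nu/2-\nu^2/4}>0 .
\end{equation}

\section{First passage percolation in $G^*(n,(d_i)_1^n)$}\label{s:fpp}

\subsection{Renewal estimates and path counts}

\begin{lemma}\label{l:ren}
Let $F_n$ be laws on $(0,\infty)$ with a uniformly bounded exponential moment, converging in total variation to a nonarithmetic law $F$ with mean $b$. Let $V_n=\sum_{j\ge0}F_n^{*j}$. Then $\sup_{n,t}V_n[t,t+1]<\infty$. If $s_n\to\infty$, then $V_n(s_n+\cdot)$ converges vaguely to $b^{-1}$ times Lebesgue measure, and the $F_n$-renewal process shifted by $-s_n$ converges in law to the stationary $F$-renewal process.
\end{lemma}

\begin{proof}
There is $x_0>0$ with $F_n(x_0,\infty)\ge1/2$ for all $n$. Hence the number of renewals in a unit interval has uniformly geometric tails. This gives the first claim, and it implies that overshoots are tight, uniformly in $n$ and in the level. Fix $L$ and restart the process at its first renewal after $s_n-L$. For a further time $2L$ it can be coupled with an $F$-renewal process so that the two agree w.h.p. Now let $L\to\infty$ and apply the renewal theorem for $F$. This proves the last claim, and the convergence of $V_n$ follows by uniform integrability.
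\end{proof}

When $d\le2$ and Condition~\ref{c:w} holds, the lemma applied to $\lambda_{*n}e^{\theta_nx}\PP(w\in\mathrm dx)$ gives
\begin{equation}\label{e:sub}
C^{-1}e^{-\theta_nt}\le\sum_{j\ge1}\lambda_{*n}^{j-1}\PP(S_j>t)\le Ce^{-\theta_nt},\qquad t\ge0 .
\end{equation}

In the rest of this section, Condition~\ref{c:deg}(i),(ii) holds with $\nu<\infty$ and $w$ is nonarithmetic. Nothing is assumed about the minimum degree. Put $U_n(t)=\sum_{j\ge1}\nu_n^{j-1}\PP(S_j\le t)$. The lemma applied to $\nu_ne^{-\alpha_nx}\PP(w\in\mathrm dx)$ gives
\begin{equation}\label{e:U}
U_n(t)\le Ce^{\alpha_nt}\ \text{ for all }t,\qquad \nu_n^2U_n(t)/\ell\sim e^{\alpha_n(t-m_n)}\ \text{ as }n,t\to\infty .
\end{equation}

Suppose that at most $n^{1/3}$ edges are exposed. Then $j\le n^{1/3}$ given disjoint pairs of free half-edges are all matched with probability $(1+o(1))\ell^{-j}$. Also $\sum_id_i(d_i-1)=\ell\nu_n$.

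Put $\chi_n=\nu_n\E e^{-2\alpha_nw}$, which converges to a limit less than one. The expected number of self-avoiding paths with $J$ edges and weight at most $2m_n$ is at most
$2\ell\nu_n^{J}\PP(S_J\le2m_n)\le2\ell e^{4\alpha_nm_n}\chi_n^J$.
This is $o(1)$ for $J=\lceil C\log n\rceil$ with $C$ large. In this section we may therefore restrict all path counts to at most $J$ edges. For given free half-edges $h,h'$,
\begin{equation}\label{e:paths}
\E\,\#\{\text{self-avoiding unexposed paths from $h$ to $h'$ of weight}\le t\}\le(1+o(1))\,U_n(t)/\ell .
\end{equation}

Under Condition~\ref{c:deg}(iii), for every fixed $\eta>0$,
\begin{equation}\label{e:big}
\sum_{i:\,d_i>n^\eta}d_i^2=o(n/\log n).
\end{equation}
Taking $\eta=1/10$, we see that the same bound holds for the sum over any $n^{3/4}$ vertices. This gives the following \emph{stability property}. If at most $n^{3/4}$ half-edges are deleted, or detached to form new vertices of degree one, then Condition~\ref{c:deg} is preserved, $\nu_n$ and $\alpha_n$ change by $o(1/\log n)$, and $m_n$ changes by $o(1)$.

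\subsection{Distances between several vertices}

For two vertices and continuous weights, the next result is essentially that of \cite{BHH17}. We need it for several vertices and jointly with simplicity, so we give a proof. It combines the usual truncation of the martingale of \cite{Big} with a Poisson approximation for paths; compare \cite{DSS}.

\begin{proposition}\label{p:multi}
Assume Condition~\ref{c:deg}. Fix $k$ vertices of degree one, called \emph{terminals}, and let $a_1,\dots,a_k$ be their neighbours. With the terminals removed, the weighted neighbourhoods of the $a_i$ converge locally to independent copies $T_i$ of $T$. Jointly with this,
\[
\bigl(\dist(a_i,a_j)-m_n\bigr)_{i<j}\ \tod\ \Bigl(\frac1\alpha\log\frac{E_{ij}}{W_iW_j}\Bigr)_{i<j},
\]
where $W_i$ is the martingale limit of $T_i$ and the value $+\infty$ is allowed. These variables are asymptotically independent of the event that the graph is simple. Moreover, $W>0$ almost surely when $T$ is infinite.
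\end{proposition}

\begin{proof}
\emph{Step 1: the neighbourhoods.} Expose $r=\lfloor\log n/(11\log\nu)\rfloor$ generations below each $a_i$. If partners were drawn with replacement, we would obtain independent Galton--Watson trees with offspring law $q^{(n)}$. These have $O(n^{1/10})$ half-edges on average. So w.h.p.\ they have at most $n^{1/8}$ half-edges and no vertex is met twice, and then the two explorations agree.

For a half-edge $h$ in one of the trees, let $s_h$ be the weighted depth of its vertex. Put $M(j)=\nu_n^{-1}\sum_he^{-\alpha_ns_h}$, summed over the half-edges of that tree which lead from generation $j$ to generation $j+1$. Then
\[
M(j+1)-M(j)=\nu_n^{-1}\sum_he^{-\alpha_ns_h}\bigl(e^{-\alpha_nw_h}\xi_h-1\bigr),
\]
where the $\xi_h$ have law $q^{(n)}$, and the terms in parentheses are independent and centred. Choose $b>1$ with $\lim b\chi_n<1$, and split $\xi_h$ at $b^j$. A second moment bound on the lower part and a first moment bound on the upper part give
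\[
\E|M(j+1)-M(j)|\le(b\chi_n)^{j/2}+2\,\E[\xi_h;\,\xi_h>b^j].
\]
By (iii), the sum of these bounds over $j\ge j_0$ tends to $0$ as $j_0\to\infty$, uniformly in large $n$.

The same estimate holds in $T$. There $M(j)$ and $\sum_{|x|=j}e^{-\alpha s(x)}$ are alternate terms of one nonnegative martingale, so $M(j)\to W$ in $L^1$. Thus $\E W=1$. Since $\PP(W=0)$ is a fixed point of $\phi$, it equals $\lambda$. It also follows that the values $W_{i,n}$ of $M(r)$ in the $k$ trees converge in law to $(W_i)$, jointly with the neighbourhoods.

For the free half-edges $h$ of one tree, $\E\sum_he^{-2\alpha_ns_h}=\nu_n\chi_n^r$. Hence there is $\eta\in(0,1/8)$ such that w.h.p.
\begin{equation}\label{e:max}
\max_he^{-\alpha_ns_h}\le n^{-3\eta}.
\end{equation}
From now on we condition on trees with these properties and with bounded $W_{i,n}$.

\emph{Step 2: links.} An \emph{excursion} is a self-avoiding path between two free half-edges of the trees whose interior avoids the trees. By \eqref{e:paths}, the expected number of excursions of weight at most $2m_n/3$ is $O(n^{1/4+2/3-1})=o(1)$. So w.h.p.\ every path of weight at most $m_n+O(1)$ from $a_i$ to $a_j$ contains exactly one excursion.

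Fix real numbers $x_{ij}$. An \emph{$ij$-link} is an excursion from a half-edge $h$ of tree $i$ to a half-edge $h'$ of tree $j$ with weight at most $m_n+x_{ij}-s_h-s_{h'}$. Up to an event of probability $o(1)$, such a link exists if and only if $\dist(a_i,a_j)\le m_n+x_{ij}$. The half-edges with $s_h>m_n/3$ contribute $O(n^{1/8-1/3})$ to $W_{i,n}$. Therefore \eqref{e:U} and \eqref{e:paths} bound the expected number of $ij$-links by $\gamma_{ij}+o(1)$, where
\[
\gamma_{ij}=W_{i,n}W_{j,n}e^{\alpha x_{ij}}.
\]

Call a link \emph{light} if its interior vertices have degree at most $n^\eta$. Say that two distinct links \emph{overlap} if they share an interior vertex or an end half-edge. Suppose that boundedly many light links have been exposed, and count the light links that overlap none of them. By \eqref{e:big}, each interior vertex, with its two half-edges, can still be chosen in $\ell\nu_n(1-o(1/\log n))$ ways, and there are at most $J=O(\log n)$ interior vertices. By \eqref{e:max}, the forbidden ends contribute $o(1)$. So the expected number of these $ij$-links is $\gamma_{ij}+o(1)$.

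Consequently, w.h.p.\ all links are light. Moreover, the expected number of ordered families of nonoverlapping light links, with $k_{ij}$ of each type, is
\begin{equation}\label{e:fam}
\prod_{i<j}\gamma_{ij}^{k_{ij}}+o(1).
\end{equation}

\emph{Step 3: overlaps.} Condition on such a family, with its weights, and let $Q$ be its union. We claim that the expected number of further light links $P$ that overlap a member of the family is $o(1)$, uniformly.

A \emph{bridge} of $P$ is a maximal subpath with no edge and no interior vertex in $Q$. The link $P$ has $b\ge1$ bridges, and it is determined by its ends $h,h'$ and its bridges. Given $h,h'$, each end half-edge of a bridge can be chosen in $O(Jn^\eta)$ ways. Since $\nu_n^j\PP(S_j\le t)\le e^{\alpha_nt}$, the expected number of $b$-tuples of bridges with given ends and total weight at most $t$ is at most $2(J/\ell)^be^{\alpha_nt}$. The expected number of $P$ with given $h,h',b$ is therefore at most
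\[
Cn\,e^{-\alpha_n(s_h+s_{h'})}\bigl(CJ^3n^{2\eta-1}\bigr)^b .
\]
The sum over all $h,h'$ and $b\ge2$ is $o(1)$. If $b=1$, then $h$ or $h'$ must be one of the boundedly many ends of $Q$, and by \eqref{e:max} the sum is $O(J^3n^{-\eta})$. This proves the claim.

Apply the claim to $Q$, and also to $Q$ together with one further nonoverlapping light link. This shows that, given any family as in \eqref{e:fam}, including the empty one, w.h.p.\ no two light links overlap. On that event the number of families is a product of falling factorials of the numbers of light links. By the method of moments, these numbers are asymptotically independent Poisson variables with means $\gamma_{ij}$. Thus the conditional probability that $\dist(a_i,a_j)>m_n+x_{ij}$ for all $i<j$ is $\exp(-\sum\gamma_{ij})+o(1)$, which gives the stated limit.

\emph{Step 4: simplicity.} Families containing a link with a single edge contribute $o(1)$ to \eqref{e:fam}. For any other family, the exposed graph is simple and its vertices have total degree $O(n^{1/7})$. So w.h.p.\ no further edge joins two exposed vertices. By \eqref{e:simple}, applied to the remaining half-edges, the conditional probability of simplicity is $e^{-\nu/2-\nu^2/4}+o(1)$, uniformly in the trees and the family. Hence the moments above have the same limits given simplicity.
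\end{proof}

Since the proposition holds for every sequence of degree sequences, it holds uniformly over the modifications allowed by the stability property. By detaching the half-edges of two uniform vertices, we also see that their distance is $m_n+O_p(1)$ on the event that it is finite.

\subsection{Repeated trials}

\begin{lemma}\label{l:trial}
Assume Condition~\ref{c:deg} with $p_1=0$. For every $\delta>0$ there is $K_0$ such that the following holds for large $n$. Condition on at most $\sqrt n$ edges and their weights. Let $h_1,h_1',\dots,h_g,h_g'$ be distinct free half-edges, with $g\le\log n$. Then, with probability at least $1-\delta^g$, there is $i\le g$ such that the vertices of $h_i$ and $h_i'$ are within distance $m_n+K_0$.
\end{lemma}

\begin{proof}
Detach the $2g$ half-edges as terminals. Trial $i$ takes place in the configuration model formed by the half-edges that are free when it starts. It exposes, one at a time, the edges incident to the balls of radius $(m_n+K_0)/2$ around $h_i$ and $h_i'$. It is aborted as soon as it meets a terminal of another pair or has exposed $n^{2/3}$ edges. If it is not aborted, it reveals every path of weight at most $m_n+K_0$ between the two terminals. It succeeds if it finds one.

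Fewer than $n^{3/4}$ half-edges are ever used, and $W>0$ almost surely. By Proposition~\ref{p:multi} and stability, if $K_0$ is large then such a path exists with conditional probability at least $1-\delta^2/2$, whatever happened earlier. Counting paths as in \eqref{e:paths}, the expected number of edges incident to the two balls is $O(\sqrt n)$, and the expected number of other terminals met is $O(g/\sqrt n)$. So each trial fails with conditional probability at most $\delta^2$.

Run the trials in order, skipping an index if one of its terminals has already been met. Each trial causes at most one index to be skipped, so at least $g/2$ trials are run.
\end{proof}

\section{Proof of the upper bound}\label{s:up}

Suppose that deleting an edge separates a tree from one endpoint of that edge. We call this tree \emph{pendant}, and we call the endpoint outside it its \emph{anchor}. Depths and heights in a pendant tree are weighted distances from the anchor. For $K>0$, a \emph{$K$-trap} is:
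\begin{itemize}
\item if $d=1$, a pendant tree of height greater than $t_n-K$ whose anchor lies in the $2$-core;
\item if $d=2$, a maximal path of vertices of degree two whose two outgoing edges lead to vertices of larger degree, and whose weight, including these two edges, exceeds $2(t_n-K)$;
\item if $d\ge3$, a vertex of degree $d$ all of whose edges have weight greater than $t_n-K$.
\end{itemize}

\begin{proposition}\label{p:up}
Under the hypotheses of Theorem~\ref{t:main}, let $\mathcal D_x=\{\diam>m_n+2t_n+x\}$.
\begin{itemize}
\item[(a)] $\lim_{x\to\infty}\limsup_n\PP(\mathcal D_x)=0$.
\item[(b)] For every $x$, the probability that $\mathcal D_x$ holds and the diameter is not attained by vertices of two distinct $K$-traps tends to $0$ as $n\to\infty$ and then $K\to\infty$.
\end{itemize}
The same holds for $\flood(a)$, with $m_n+t_n$ in place of $m_n+2t_n$ and with one trap in place of two.
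\end{proposition}

By \eqref{e:simple} it suffices to treat $G^*$. We first reduce to bounded degrees and state two lemmas, which are proved at the end of the section. Put
\[
\varepsilon=\frac{\theta}{10d},\qquad f(y)=e^{-\theta y+\varepsilon|y|},\qquad \theta'=\frac{d\theta}{d+1/10}.
\]

\subsection{Sites and segments}

If $d\ge2$, the $2$-core is the whole graph. If $d=1$, we condition on $a$ and on the edges outside the core, with their weights. By Appendix~\ref{a:core}, the core is then a configuration model. Outside an event of probability $o(1)$, it satisfies Condition~\ref{c:deg} with the same $\nu$, and its limiting offspring law has mass $0$ at $0$ and mass $\lambda_*$ at $1$.

Fix $\Delta\ge\max(d+1,3)$. Split each core vertex of degree at least $2\Delta$ into copies with degrees in $[\Delta,2\Delta)$, by a rule depending only on its degree. With the same matching and weights, this gives a configuration model $\widehat G$ with bounded degrees. Its vertices are called \emph{sites}, and those of degree at least three are \emph{branch sites}. Distances between sites are measured in the original graph, so they are at most the distances in $\widehat G$.

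Give one copy $u$ of each core vertex the mark $H_u$, equal to the largest height of a pendant tree anchored at that vertex, or $0$ if there is none. All other marks are $0$. In particular $H\equiv0$ if $d\ge2$.

For $d=1$, the following hold with probability tending to one as $n\to\infty$ and then $A\to\infty$:
\begin{equation}\label{e:forest}
\begin{gathered}
\text{all pendant trees have height}\le t_n+A,\qquad \dist(a,\text{core})\le A,\\
\#\{u:H_u>t_n+y\}\le Af(y)\ \text{ for all }y\in\R,\qquad \sum_ue^{\theta'H_u}\le An .
\end{gathered}
\end{equation}
Each follows from Lemma~\ref{l:trees}(b),(c) and Markov's inequality, with a union bound over integer $y$ for the third.

We may also assume that the value $\widetilde m_n$ of $m_n$ for the core is at most $m_n+A$. Indeed, Proposition~\ref{p:multi} in the core shows that two uniform core vertices are at distance $\widetilde m_n+O_p(1)$. The core contains a positive fraction of all vertices, so this distance is also $m_n+O_p(1)$. We fix $A$ and assume these properties. In every case, Lemma~\ref{l:trial} now applies to the core with our $m_n$.

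Two vertices in the same tree component, or in trees anchored at the same core vertex, are within distance $2(t_n+A)$. So it is enough to study
\[
D(u,v)=H_u+H_v+\dist(u,v)
\]
for distinct sites $u,v$ at finite distance.

We explore $\widehat G$ from one or two specified sites. These and the branch sites are the \emph{nodes}. To \emph{follow} a free half-edge means to expose its edge, and to continue through sites of degree two until a node is reached. The resulting path is a \emph{segment}. It is \emph{closing} if it ends at a specified site or at a node reached earlier. W.h.p.\ no segment has more than $\log^2n$ edges, and we abandon any exploration that meets a longer one. Our explorations use $O(\log n)$ segments.

At each step, the probability of continuing is at most $\bar q$, defined as $1+n^{-1/2}$ times the fraction of half-edges at sites of degree two. Thus $\bar q\to\lambda_*$. Successive segment weights are dominated by independent copies of $L=S_N$, where $N$ is independent of the weights and $\PP(N>j)=\bar q^{\,j}$. For fixed $s<\theta$, summing over the number of edges gives
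\begin{equation}\label{e:seg}
\E e^{sL}\le C,\qquad \E\bigl[e^{s\,w(\text{segment})};\ \text{it is closing}\mid\text{the past}\bigr]\le C(\log n)/n .
\end{equation}
For $d\ge2$ we also have
\begin{equation}\label{e:leg}
\PP(L>t_n+y)\le Cn^{-1/d}f(y),\qquad y\in\R .
\end{equation}
For $d=2$ this is \eqref{e:sub} with $\bar q$ in place of $\lambda_{*n}$, a replacement that changes $\theta_n$ by $O(n^{-1/2})$. For $d\ge3$ we have $L=w$, and \eqref{e:leg} follows by iterating $\PP(w>t+1)/\PP(w>t)\to e^{-\theta}$.

Let $g=\lfloor\eta\log n\rfloor$. A \emph{piece} is a connected subgraph $Q$ of $\widehat G$ with at most $10\Delta g$ branch sites. Let $\|Q\|$ be $w(Q)$ plus the two largest marks in $Q$ (or the one mark, if $Q$ has one site).

\begin{lemma}\label{l:piece}
If $\eta>0$ is small enough, then w.h.p.\ every piece $Q$ has at most one cycle and satisfies $\|Q\|\le(d+\frac15)t_n$, and every piece with a cycle satisfies $\|Q\|\le t_n/5$. If $u_0$ is a given site with mark $0$, then w.h.p.\ every piece containing $u_0$ satisfies $\|Q\|\le t_n/5$.
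\end{lemma}

\begin{lemma}\label{l:join}
Given $\eta$, if $K_0$ is large enough then w.h.p.\ any two subtrees of $\widehat G$, each with at least $g$ branch sites, are within distance $m_n+K_0$.
\end{lemma}

\subsection{Proof of Proposition~\ref{p:up}}

We attach a subgraph to each site $u$. If $d\ge2$, follow every half-edge of $u$, and call these segments the \emph{legs} of $u$. If $d=1$, we regard $u$ as having one leg, of weight $H_u$, which ends at $u$. From the end of each leg start two \emph{rays}. A ray consists of $g$ successive segments, each starting from the lowest-numbered free half-edge at the current node.

If a closing segment occurs, we stop and call $u$ \emph{singular}. Otherwise $u$ is \emph{regular}, and the exposed tree $\cS_u$ is its \emph{spider}. A spider contains $d$ edge-disjoint paths from $u$, each with at least $g$ branch sites.

\emph{Step 1: exceptional pairs.} Assume the conclusions of the two lemmas. A component of $\widehat G$ without branch sites is a cycle and is also a component of the core. In such a component $D(u,v)\le t_n/5$. Every other component of $\widehat G$ has at least two cycles, so it is not a piece and has more than $g$ branch sites. For $u$ in such a component, let $\rho(u)$ be $H_u$ plus the least weight of a subtree containing $u$ and $g$ branch sites. By Lemma~\ref{l:join},
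\begin{equation}\label{e:crude}
D(u,v)\le m_n+K_0+\rho(u)+\rho(v).
\end{equation}
In particular, all branch sites lie in one component of the original graph, which must be the largest.

If $u$ is regular, then $d\rho(u)\le\|\cS_u\|$, so $\rho(u)\le6t_n/5$. If $u$ is singular, take the union of its stopped exploration and a subtree containing $u$ and exactly $g$ branch sites. This is a piece with a cycle, so $\rho(u)\le t_n/5$.

Now suppose that $u,v$ are regular and that their spiders intersect. Then $Q=\cS_u\cup\cS_v$ is a piece. If it has a cycle, then $D(u,v)\le t_n/5$. If it is a tree, let $P$ be its path from $u$ to $v$. At least $d-1$ of the paths from $u$ described above do not start along $P$, and likewise for $v$. These $2(d-1)$ paths and $P$ are edge-disjoint. Since the marks vanish when $d\ge2$,
\[
(d-1)\bigl(\rho(u)+\rho(v)\bigr)+D(u,v)\le\|Q\|\le(d+\tfrac15)t_n .
\]
So $D(u,v)$ or $\rho(u)+\rho(v)$ is at most $6t_n/5$.

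We conclude that $D(u,v)\le m_n+K_0+7t_n/5$ unless $u$ and $v$ are regular and have disjoint spiders. We call such a pair \emph{good}.

\emph{Step 2: good pairs.} Let $L_b$ be the weight of leg $b$ of $u$. For each of its two rays take the weight of the first $i$ segments, and let $Z_b(i)$ be the smaller of the two. Put
\[
R_u(i)=\min_b\,\bigl(L_b+Z_b(i)\bigr),\qquad 1\le i\le g .
\]
The minimum is attained at the end of the $i$th segment of some ray. That site has degree at least three, so it has a free half-edge $h_i$. These half-edges are distinct. Define $h_i'$ in the same way for $v$.

Let $i^*$ be the first $i$ for which the sites of $h_i$ and $h_i'$ are within distance $m_n+K_0$. Given the two spiders and their weights, Lemma~\ref{l:trial} yields $\PP(i^*>i)\le\delta^i$ for $i\le g$. If $i^*\le g$, then
\begin{equation}\label{e:fine}
D(u,v)\le m_n+K_0+R_u(i^*)+R_v(i^*).
\end{equation}

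Call $\min_bL_b$ the \emph{isolation} of $u$. If $R_u(i)>t_n+y$ and the isolation is at most $t_n+z$, then
\[
L_b+Z_b(i)>t_n+y\ \text{ for all }b,\qquad Z_b(i)>y-z\ \text{ for some }b .
\]
This event is increasing in the segment weights. Let $\pi_u(i,y,z)$ be its probability when those weights are replaced by independent copies of $L$. A minimum is at most an average, so after this replacement
\[
\E e^{3\theta Z_b(i)/2}\le\bigl(\E e^{3\theta L/4}\bigr)^{2i}\le B^i
\]
for a constant $B$ that does not depend on $\delta$. For $Z\ge0$ we have $f(y-Z)\le f(y)e^{5\theta Z/4}$. Hence
\[
\E f(y-Z_b(i))\le B^if(y),\qquad \E\bigl[f(y-Z_b(i));\,Z_b(i)>y-z\bigr]\le B^if(y)e^{-\theta(y-z)_+/4}.
\]
If $d\ge2$, choose the leg with $Z_b(i)>y-z$ and $d-1$ other legs, and apply \eqref{e:leg} to each. If $d=1$, use the third bound in \eqref{e:forest}. In both cases,
\begin{equation}\label{e:psi}
\sum_u\pi_u(i,y,z)\le CB^{di}\psi_z(y),\qquad\text{where }\ \psi_z(y)=\exp\Bigl(-d\theta y+\frac{\theta|y|}{10}-\frac{\theta(y-z)_+}4\Bigr).
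\end{equation}

Choose $\delta$ so that $\delta B^{2d}<1/2$ and $n^2\delta^g\to0$, and then choose $K_0$. W.h.p.\ every good pair has $i^*\le g$. Count the good pairs with $i^*\le g$, with $D(u,v)>m_n+2t_n+x$, and with isolations at most $t_n+z$ and $t_n+A$ respectively. Split according to the value of $i^*$ and the integer $y$ for which $R_u(i^*)-t_n\in(y,y+1]$. The segments of the two spiders are jointly dominated by independent variables. So \eqref{e:fine} and \eqref{e:psi} bound the expected count by
\begin{equation}\label{e:sum}
C\sum_{i\ge1}\delta^{i-1}B^{2di}\sum_{y\in\mathbb Z}\psi_z(y)\,\psi_A(x-K_0-1-y).
\end{equation}
The factors $e^{\pm d\theta y}$ cancel, and the sum over $y$ converges because $1/4>2/10$. For $z=A$, the bound tends to $0$ as $x\to\infty$. For fixed $x$ and $z=-K$, it tends to $0$ as $K\to\infty$, by dominated convergence.

With probability tending to one as $A\to\infty$, no regular site has isolation greater than $t_n+A$. This follows from \eqref{e:forest} if $d=1$, and from \eqref{e:leg} if $d\ge2$. Part (a) follows. For $d\ge2$, \eqref{e:leg} also shows that w.h.p.\ no regular site of degree greater than $d$ has isolation greater than $t_n-K$. Hence a good pair with both isolations greater than $t_n-K$ corresponds to two distinct $K$-traps. This proves (b).

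\emph{Step 3: the flooding time.} Let $u_0$ be a copy of the core vertex nearest to $a$. The trees anchored at that vertex lie within distance $t_n+2A$ of $a$. So we may reset $H_{u_0}=0$ and study $D(u_0,v)$ for $v\ne u_0$.

W.h.p.\ $u_0$ is regular. If $v$ is singular, or its spider meets $\cS_{u_0}$, then the last part of Lemma~\ref{l:piece} and \eqref{e:crude} give $D(u_0,v)\le m_n+K_0+2t_n/5$. For good pairs we may assume that the legs of $u_0$ have weight at most $A$, since these weights are tight. Then $R_{u_0}(i)\le A+\min_bZ_b(i)$, and for the dominating variables $\PP(\min_bZ_b(i)>y)\le B^{di}e^{-3d\theta y/2}$. The inner sum in \eqref{e:sum} is therefore replaced by
\[
\sum_{y\ge-1}e^{-3d\theta y/2}\,\psi_z(x-K_0-2A-1-y),
\]
where $t_n+z$ now bounds the isolation of $v$. This sum converges, and it tends to $0$ as $x\to\infty$ and also as $z\to-\infty$. We conclude as in Step 2. \qed

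\subsection{Proofs of Lemmas \ref{l:piece} and \ref{l:join}}

\begin{proof}[Proof of Lemma~\ref{l:piece}]
Specify the two sites $u\ne v$ of $Q$ with the largest marks. Enlarge $Q$ so that it is a union of whole segments. This preserves cycles and can only increase the weight, and the enlarged graph has $O(g)$ segments.

It can be exposed breadth first from $u$ according to a \emph{plan}, that is, a binary word of length $O(g)$ which says, for each successive free half-edge at a reached node, whether to follow it. There are at most $e^{Cg}$ plans. If $Q$ has at least $z\in\{0,1,2\}$ independent cycles, then at least $z+1$ segments are closing: one to reach $v$, and one for each cycle.

By \eqref{e:seg}, the expected sum of $e^{\theta'w(Q)}$ over the enlarged graphs with at least $z$ independent cycles is at most $e^{Cg}n^{-z-1}$. Here $C$ does not depend on $\eta$, and powers of $\log n$ have been absorbed. Multiply by $e^{\theta'(H_u+H_v)}$ and sum over $u,v$, using \eqref{e:forest}. The result is $O(n^{1-z+C\eta})$. Pieces with a single site obey the same bound, with one specified site.

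By Markov's inequality, w.h.p.\ every piece with at least $z$ independent cycles satisfies $\theta'\|Q\|\le(1-z+2C\eta)\log n$. For small $\eta$ this excludes $z=2$. It also gives the two stated bounds, because $(\log n)/\theta'\sim(d+\frac1{10})t_n$. For the last assertion, start the exploration at $u_0$ and specify the two other sites as before. One more segment must be closing, so we gain a factor $n^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:join}]
We may assume that the two trees are disjoint, and that each has exactly $g$ branch sites and consists of whole segments between them. Such a pair is exposed from two branch sites by one of at most $e^{Cg}$ plans. Afterwards each tree has at least $3g-2(g-1)>g$ free half-edges. By Lemma~\ref{l:trial}, the probability that some pair is at distance greater than $m_n+K_0$ is at most $Cn^2e^{Cg}\delta^g+o(1)$. This tends to $0$ if $\delta$ is small.
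\end{proof}

\section{The lower bound and the limit law}\label{s:low}

\subsection{The Poisson limit of the traps}

A trap has $d$ outgoing half-edges, its \emph{exits}, which we order at random. They lead to its \emph{anchors}. For each vertex of the trap, form the vector of its distances to the anchors through the respective exits, and subtract $t_n$ from each coordinate. The set of these vectors is the \emph{profile} of the trap. If $d=1$ we keep only its largest element.

Define a measure $\Lambda$ on profiles, and its restriction $\Lambda_K$ to \emph{level $K$}, by the following table. Here $\Pi$ is a copy of $\Pi_1$.
\[
\begin{array}{c|c|c|c}
&\text{profile}&\Lambda&\text{level }K\\ \hline
d=1&\{x\}&c_H\theta e^{-\theta x}\,\mathrm dx&x>-K\\[3pt]
d=2&\{(s,z-s):s\in\Pi\}&\bigl(2q_1^2\E[we^{\theta w}]\bigr)^{-1}e^{-\theta z}\,\mathrm dz\otimes\operatorname{Law}(\Pi)&z>-2K\\[3pt]
d\ge3&\{(x_1,\dots,x_d)\}&d^{-1}q_{d-1}\prod_b\theta e^{-\theta x_b}\,\mathrm dx_b&\min_bx_b>-K
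\end{array}
\]
Let $(P_i,X_{i1},\dots,X_{id})_i$ be a Poisson process with intensity $\Lambda\otimes\PP(-\alpha^{-1}\log W\in\cdot\,;\cB)^{\otimes d}$. Put
\begin{align*}
M_{ij}&=\max_{x\in P_i,\,x'\in P_j}\ \min_{b,b'}\bigl(x_b+X_{ib}+x'_{b'}+X_{jb'}+\alpha^{-1}\log E_{ij}^{bb'}\bigr),\\
M_i&=-\alpha^{-1}\log W_\circ+\max_{x\in P_i}\ \min_b\bigl(x_b+X_{ib}+\alpha^{-1}\log E_i^b\bigr).
\end{align*}
In the graph, let $M_{ij}^{(n)}$ be the largest distance between vertices of the $K$-traps $i$ and $j$, minus $m_n+2t_n$. Let $M_i^{(n)}$ be the largest distance from $a$ to a vertex of trap $i$, minus $m_n+t_n$.

\begin{proposition}\label{p:poi}
Under the hypotheses of Theorem~\ref{t:main}, for fixed $K$,
\[
\bigl(\max_{i<j}M_{ij}^{(n)},\ \max_iM_i^{(n)}\bigr)\tod\bigl(\max_{i<j}M_{ij},\ \max_iM_i\bigr).
\]
The maxima on the right are over the points at level $K$, and $\max\varnothing=-\infty$.
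\end{proposition}

\begin{proof}
W.h.p.\ no trap has more than $\log^2n$ vertices (use Lemma~\ref{l:trees}(b) if $d=1$), and we count only such traps. A \emph{pattern} specifies the vertices, internal edges and exits of a possible trap. Its profile is determined by the weights of its internal edges and exits.

We first show that, summed over ordered $k$-tuples of disjoint patterns, the measure of the event that they are present with given profiles at level $K$ converges weakly to $\Lambda_K^{\otimes k}$. At this stage no condition is placed on the anchors.

For $d=1$, this is Lemma~\ref{l:trees}(d).

For $d\ge3$, it follows from $n_d/\ell\to q_{d-1}/d$ and $\ell^{1/d}\PP(w>t_n+x)\to e^{-\theta x}$. We may treat the exit weights as independent. Indeed, the expected number of $k$-tuples of traps in which $e\ge1$ pairs of exits are matched together is $O(n^{k-e}n^{-(kd-e)/d})=o(1)$.

For $d=2$, there are $(1+o(1))(2n_2)^{j-1}$ oriented patterns with $j-1$ vertices. Each is present with probability $(1+o(1))\ell^{-(j-2)}$, and each trap has two orientations. Let $F_n(\mathrm dx)=q_1^{(n)}e^{\theta_nx}\PP(w\in\mathrm dx)$, and recall that $\ell=e^{2\theta_nt_n}$. Up to a factor $1+o(1)$, the $j$ weights have intensity
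\[
\frac1{2q_1}\,e^{-\theta_nz}\prod_{i\le j}F_n(\mathrm dw_i),\qquad z=w_1+\dots+w_j-2t_n .
\]
The terms with $j=1$ or $j>\log^2n$ have total mass $o(1)$ on $\{z>-2K\}$. The vertices sit at the points of an $F_n$-renewal process. By Lemma~\ref{l:ren}, the points near $t_n$ converge to $\Pi$. Restart the process at its first point beyond a fixed window around $t_n$ and apply the lemma again. The expected number of points near $2t_n$ then converges to $\mathrm dz/(q_1\E[we^{\theta w}])$, whatever the points in the window are. This gives $\Lambda_K$. For $k$ patterns the count factorizes, up to a factor $1+o(1)$.

Now condition on $k$ patterns and their weights. W.h.p.\ $a$ lies outside them. Delete the patterns and $a$, and turn the exits and the half-edges of $a$ into terminals. By stability, Proposition~\ref{p:multi} applies uniformly to the remaining graph.

A pattern is a trap when its anchors lie in the core ($d=1$) or have degree at least three ($d\ge2$). In the limit, this is the event that $\cB$ holds at each anchor. Similarly, the event that $a$ lies in the largest component becomes the event that its limiting tree is infinite. Both statements follow from the local description after Theorem~\ref{t:core}.

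On these events, all distances between anchors are $m_n+O_p(1)$, and no two terminals are closer than $m_n-O_p(1)$. So w.h.p.\ a geodesic between two traps, or from $a$ to a trap, crosses the remaining graph exactly once. Minimizing over the exits gives the formulas for $M_{ij}$ and $M_i$. For $M_i$ we use that a minimum of independent exponential variables is exponential with the sum of their rates; this produces $W_\circ$. When $d=2$, the minimum over exits is at most $O_p(1)-|s|-|s'|$, or $O_p(1)-|s|$ for $M_i$. So only a bounded window of each renewal process matters.

Let $\gamma_K=|\Lambda_K|\,\PP(\cB)^d$. We have shown that, for bounded continuous $\Phi$,
\[
\E\sum_{\text{ordered $k$-tuples of distinct traps}}\Phi\bigl((M^{(n)}_{ij}),(M_i^{(n)})\bigr)\ \longrightarrow\ \gamma_K^k\,\E\,\Phi\bigl((M_{ij}),(M_i)\bigr),
\]
where the right side uses $k$ independent points drawn from the normalized intensity at level $K$. By the last part of Proposition~\ref{p:multi}, the same holds given simplicity, since w.h.p.\ the graph is simple exactly when the remaining graph is.

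The expectation of the left-hand sum on the event that there are exactly $k$ traps is given by inclusion--exclusion over $(k+j)$-tuples, with coefficients $(-1)^j/j!$. By the Bonferroni inequalities, it converges to $e^{-\gamma_K}$ times the right side. This is the required Poisson limit.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

As $K\to\infty$, the maxima on the right in Proposition~\ref{p:poi} increase to $\sup M_{ij}$ and $\sup M_i$. These are finite by Proposition~\ref{p:up}(a). By Proposition~\ref{p:up}(b),
\[
\bigl(\diam-m_n-2t_n,\ \flood(a)-m_n-t_n\bigr)\tod\bigl(\sup_{i<j}M_{ij},\ \sup_iM_i\bigr).
\]
It remains to simplify the limit. To each point assign
\[
\widetilde Y=\begin{cases}x+X_1,&d=1,\\ (z+X_1+X_2)/2,&d=2,\\ -\alpha^{-1}\log\sum_be^{-\alpha(x_b+X_b)},&d\ge3.\end{cases}
\]
Then $M_{ij}=\widetilde Y_i+\widetilde Y_j+\zeta_{ij}$ and $M_i=-\alpha^{-1}\log W_\circ+\widetilde Y_i+\zeta_i$, where the $\zeta$'s have the stated law and are independent of $(\widetilde Y_i)$ and $W_\circ$. For $d=1$ this is immediate. For $d\ge3$ it is again the rule for a minimum of exponential variables. For $d=2$, write
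\[
(s+X_1,\ z-s+X_2)=(\widetilde Y+s',\ \widetilde Y-s'),\qquad s'=s+X_1-\widetilde Y,
\]
and use the stationarity of $\Pi$.

The expected number of points with $\widetilde Y>y$ is $\kappa e^{-d\theta y}$. For $d\le2$ this follows by integrating over $x$ or $z$, since $\E[e^{\theta X};\cB]=I$ for $X=-\alpha^{-1}\log W$. For $d\ge3$, substitute $u_b=e^{-\alpha x_b}$ and use Dirichlet's integral:
\[
\int_{\sum u_bW_b<e^{-\alpha y}}\prod_b\beta u_b^{\beta-1}\,\mathrm du_b=\frac{\Gamma(1+\beta)^d}{\Gamma(1+d\beta)}\,e^{-d\theta y}\prod_bW_b^{-\beta}.
\]
Clearly $\kappa>0$. If $\kappa$ were infinite, infinitely many $\widetilde Y_i$ would be positive. The $\zeta_{ij}$ for disjoint pairs are i.i.d.\ and unbounded above, so $\sup M_{ij}$ would be infinite. Hence $\kappa<\infty$, and $Y_i=\widetilde Y_i-(\log\kappa)/(d\theta)$ has the required intensity. \qed

\subsection{Proof of Theorem~\ref{t:lln}}

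By \eqref{e:simple} it suffices to treat $G^*$. Suppose first that Condition~\ref{c:w} holds.

In Section~\ref{s:up}, Condition~\ref{c:deg}(iii) was used only to apply Lemma~\ref{l:trial} to the core. Apply that lemma to $\widehat G$ instead, whose degrees are bounded, and let $\hat\alpha$ be the value of $\alpha$ for $\widehat G$. Then Proposition~\ref{p:up}(a) holds with $m_n$ replaced by $(1+\epsilon)(\log n)/\hat\alpha$, for any $\epsilon>0$. Lemma~\ref{l:trial} with $g=1$ gives the corresponding bound on $\dist(a,b)$. As $\Delta\to\infty$, the offspring mean of $\widehat G$ tends to $\nu$, so $\hat\alpha\to\alpha$, also when $\nu=\infty$. This proves the upper bounds.

In the proof of Proposition~\ref{p:poi}, part (iii) was needed only for the distances between anchors. The number of $K$-traps and their profiles therefore have the same limit as before, and $\gamma_K\to\infty$ as $K\to\infty$. Each trap contains a vertex at distance $t_n-O_p(1)$ from all its anchors. By Step 1 of the proof of Proposition~\ref{p:up}, w.h.p.\ all traps lie in the largest component. This proves the lower bounds if $\nu=\infty$. If $\nu<\infty$, then \eqref{e:paths} shows that w.h.p.\ two given terminals have neighbours at distance at least $(1-\epsilon)(\log n)/\alpha$. Summing over patterns, w.h.p.\ this holds for the anchors of all pairs of traps. It holds likewise for the neighbours of $a$ and $b$. The lower bounds follow.

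For general $w$ we use the fact that all three quantities increase with the weights. Given $0<s<\theta$, let $w^+$ have tail $\max\{\PP(w>t),\delta e^{-st}\}$. This tail is eventually exponential, so $w^+$ satisfies Condition~\ref{c:w}. Its parameters tend to $(\alpha,s)$ as $\delta\to0$. Letting $s\uparrow\theta$ gives the upper bounds.

If $c<\infty$, take $s>c$ and let $w^-$ have tail $\min\{\PP(w>t),e^{-st}/\delta\}$. It also satisfies Condition~\ref{c:w}, with parameters $\alpha^-$ and $\theta^-\le s$, and $\alpha^-\to\alpha$ as $\delta\to0$. If $\theta<c$, then $\theta^-\to\theta$ by monotone convergence. If $\theta=c$, let $s\downarrow c$. This gives the lower bounds.

If $c=\infty$, let $w^-$ be $w$ times an independent uniform variable on $[1-\delta,1]$. For $d\le2$ it satisfies Condition~\ref{c:w}, with parameters tending to $(\alpha,\theta)$. For $d\ge3$ we have $\theta=\infty$, and the lower bound on $\dist(a,b)$ from \eqref{e:paths} is all that is needed. \qed

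\appendix
\section{The $2$-core and the pendant trees}\label{a:core}

In this appendix only parts (i) and (ii) of Condition~\ref{c:deg} are assumed.

\begin{theorem}[\cite{MR,BR,JL}; see also {\cite[Appendix A]{AL}}]\label{t:core}
The largest component of $G^*$ has $n\PP(\Bin(D,1-\lambda)\ge1)+o_p(n)$ vertices, and the second largest has $o_p(n)$. For each $j\ge2$, the $2$-core has $n\PP(\Bin(D,1-\lambda)=j)+o_p(n)$ vertices of degree $j$.
\end{theorem}

Rematching the half-edges of the core does not change which half-edges belong to it. So, given the edges outside it, the core is a configuration model. Its degrees inherit uniform integrability from the original ones. Its limiting offspring law has generating function $(\phi(\lambda+(1-\lambda)x)-\lambda)/(1-\lambda)$, which has mean $\nu$ and mass $\lambda_*$ at $1$.

The theorem also gives a \emph{local description} of the core. A core vertex whose $R$-step neighbourhood is a tree has at least two branches of depth $R$. As $n\to\infty$ and then $R\to\infty$, the fraction of vertices with two such branches tends to $\PP(\Bin(D,1-\lambda)\ge2)$, which is the fraction of core vertices. So the two sets differ by a vanishing fraction of the vertices, and hence of the half-edges. When $p_1>0$, the description also applies to the neighbour of a given vertex of degree one, by symmetry among these vertices. The same argument, with one branch, describes the largest component.

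Now let $d=1$ and assume Condition~\ref{c:w}. Let $T_n$ be a weighted Galton--Watson tree with offspring law $q^{(n)}$ and one additional edge above its root. Depths and the height $H$ are measured from the top of that edge. Call a tree \emph{small} if it has at most $\log^2n$ vertices. For a fixed offspring law, asymptotics of the type in (a) are well known; see \cite{JO}.

\begin{lemma}\label{l:trees}
\begin{itemize}
\item[(a)] $e^{\theta_nt}\PP(T_n\text{ is finite},\,H>t)\to c_H\in(0,\infty)$ as $n,t\to\infty$.
\item[(b)] W.h.p.\ all pendant trees are small.
\item[(c)] For $t\ge0$, the expected number of pairs consisting of a small pendant tree and one of its vertices at depth greater than $t$ is at most $Cne^{-\theta_nt}$.
\item[(d)] Fix $x_1,\dots,x_k$. Summed over $k$-tuples of disjoint small tree patterns, the probability that they are present with heights greater than $t_n+x_1,\dots,t_n+x_k$ tends to $\prod_ic_He^{-\theta x_i}$.
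\end{itemize}
\end{lemma}

\begin{proof}
(a) Conditioned to be finite, $T_n$ has offspring law $q_k^{(n)}\lambda_n^{k-1}$. This law has mean $\lambda_{*n}$ and uniformly exponential tails. Write $\hat\phi_n$ for its generating function, and $\hat\PP,\hat\E$ for the conditioned law.

Let $N_t$ be the number of vertices at depth greater than $t$. Then $\hat\E N_t$ is the sum in \eqref{e:sub}. Decomposing pairs of vertices at their last common ancestor, and using Lemma~\ref{l:ren}, we get
\[
\hat\E N_t^2\le C\sum_{j\ge1}\lambda_{*n}^{j-1}\,\E\min\bigl\{1,e^{-2\theta_n(t-S_j)}\bigr\}\le Ce^{-\theta_nt}.
\]
By the first and second moment inequalities, $f_n(t)=\hat\PP(H>t)$ lies between two positive multiples of $e^{-\theta_nt}$.

Put $r_n(x)=\hat\phi_n(1-x)-1+\lambda_{*n}x$, so that $0\le r_n(x)\le Cx^2$. Conditioning on the first edge gives
\[
f_n(t)=\lambda_{*n}\E[f_n(t-w);w\le t]+e^{-\theta_nt}z_n(t),
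\]
where
\[
z_n(t)=e^{\theta_nt}\bigl(\PP(w>t)-\E[r_n(f_n(t-w));w\le t]\bigr).
\]
Thus $e^{\theta_nt}f_n(t)=\int_{[0,t]}z_n(t-s)\,V_n(\mathrm ds)$, where $V_n$ is the renewal measure used in \eqref{e:sub}. Since $w$ has an exponential moment of order greater than $\theta$, we have $|z_n(t)|\le Ce^{-\epsilon t}$ for some $\epsilon>0$. The conditioned trees converge in total variation. So $z_n$ converges locally uniformly to a function with only countably many discontinuities. By Lemma~\ref{l:ren}, $e^{\theta_nt}f_n(t)$ converges to a limit that depends only on $q$ and $w$. The limit is positive by the lower bound above. Multiplying by $\lambda_n$ gives (a).

(b) Explore from the vertex of a half-edge $h$, leaving $h$ free, and stop at the first edge that joins two half-edges already discovered. During the first $n^{3/4}$ steps, the number of discovered free half-edges other than $h$ dominates a random walk with bounded increments and positive drift, because $\nu>1$. By Hoeffding's inequality, except with probability $o(n^{-2})$, this walk is at least $\epsilon j$ at all times $j\in[\log^2n-1,\,n^{3/4}]$. In that case, a pendant tree that is not small forces the exploration to run for $n^{3/4}$ steps without stopping. This has probability at most $\exp(-\sqrt n/C)$. Now take a union bound over $h$.

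(c) Generate $T_n$ by drawing, with replacement, the half-edge through which each vertex is entered. A given tree pattern with $s$ vertices then has probability $\ell^{-s}$. In the graph, if $s\le\log^2n$, it is present with probability $(1+o(1))\ell^{1-s}$. So the expectation in (c) is at most $(1+o(1))\ell\,\hat\E N_t$.

(d) By the same comparison, the sum equals $(1+o(1))\ell^k$ times the probability that $k$ independent copies of $T_n$ are small, have the required heights, and use distinct vertices. By (a), it is enough to show that the trees are w.h.p.\ small and use distinct vertices, given that they are finite and have these heights.

The size of a conditioned tree has a uniformly exponential tail, so it exceeds $\log^2n$ with probability $o(1/n)$. Call a degree $j$ \emph{rare} if $n_j\le\sqrt n$. Rare degrees have probability $O(n^{-1/2})$ under the conditioned offspring law and under its size-biased version. Decompose the tree along the path to a vertex counted by $N_t$. For $t=t_n+O(1)$ this gives
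\[
\hat\E\bigl[N_t\cdot\#\{\text{vertices of rare degree}\}\bigr]\le Cn^{-1/2}\sum_{j\ge1}j\lambda_{*n}^{j-1}\PP(S_j>t)=O(n^{-3/2}\log^2n),
\]
by \eqref{e:sub}, after splitting the sum at $j=\log^2n$. So, given the heights, w.h.p.\ no rare degree occurs. Given the shapes of the trees, the vertices are independent and uniform among those of the required degrees. A repetition therefore has probability $O(n^{-1/2}\log^4n)$.
\end{proof}

\section{Exponential weights, regular graphs and $G(n,p)$}\label{a:ex}

Let $w$ be exponential with rate one. Then $\alpha=\nu-1$, $\theta=1-\lambda_*$ and $\E[we^{-\alpha w}]=\nu^{-2}$, and for $d=2$ we have $\E[we^{\theta w}]=q_1^{-2}$. Put
\[
J_0=\int_0^\lambda\Bigl(\frac1{\phi(x)-x}-\frac1{\theta(\lambda-x)}\Bigr)\mathrm dx,\qquad
J_1=\int_\lambda^1\Bigl(\frac1{x-\phi(x)}-\frac1{\alpha(1-x)}-\frac1{\theta(x-\lambda)}\Bigr)\mathrm dx .
\]
We claim that
\begin{equation}\label{e:const}
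c_H=\lambda e^{\theta J_0},\qquad I=\frac{\theta(1-\lambda)^{1+\beta}\nu^\beta e^{\theta J_1}}{\Gamma(1+\beta)} .
\end{equation}

The function $u(t)=\PP(T\text{ is finite},\ w+\max_xs(x)\le t)$ solves $u'=\phi(u)-u$ with $u(0)=0$. Separating variables gives the first formula.

For the second, put $W'=e^{-\alpha w}W$. On survival, the distance from the top of the additional edge to the first vertex with two surviving children is exponential with rate $\theta$. It is independent of the tree below that vertex, which has the law of $T$ given $\cB$. Since $\PP(\cB)=(1-\lambda)\theta$, we get $\PP(0<W'<x)\sim x^\beta I/\theta$ as $x\to0$. Hence $\Psi(s)=\E e^{-sW'}$ satisfies
\[
\Psi(s)-\lambda\sim\Gamma(1+\beta)\,\theta^{-1}I\,s^{-\beta}\qquad(s\to\infty).
\]
On the other hand, $\Psi(s)=\E\,\phi(\Psi(se^{-\alpha w}))$, so $\alpha s\Psi'=\phi(\Psi)-\Psi$. Also $1-\Psi(s)\sim s/\nu$ as $s\to0$. Separating variables gives $\Psi(s)-\lambda\sim(1-\lambda)^{1+\beta}\nu^\beta e^{\theta J_1}s^{-\beta}$, which proves \eqref{e:const}.

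\begin{proof}[Proof of Corollary~\ref{c:reg}]
Here $\phi(x)=x^{r-1}$, $\alpha=r-2$, $\theta=1$ and $\ell=rn$. The differential equation has the solution $\Psi(s)=(1+\alpha s/\nu)^{-1/\alpha}$, so $I\,\Gamma(1+\beta)=(\nu/\alpha)^{1/\alpha}$. Therefore
\[
m_n+2\tau_n=\frac1{r-2}\log\frac{rn}{r-2}+\frac2r\log n-\frac2r\log\Gamma\Bigl(1+\frac r{r-2}\Bigr),
\]
and the first assertion is Theorem~\ref{t:main}.

The random function $x\mapsto\sup_{i<j}(Y_i'+Y_j'+x\log E_{ij})$ is convex. It is almost surely finite at $x=0$, and also at $x=3$ by the case $r=3$. So it is continuous at $x=1$. The deterministic terms of $r\Xi_r$ tend to $0$, and $r/(r-2)\to1$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:er}]
Given its degrees, $G(n,\mu/n)$ is a uniform simple graph. Deleting the isolated vertices changes neither $\ell$ nor $q^{(n)}$. W.h.p.\ the maximum degree is at most $\log n$ and, by Chebyshev's inequality, $|n_k-ne^{-\mu}\mu^k/k!|\le n^{2/3}$ for all $k\le\log n$.

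Every sequence of degree sequences with these properties satisfies Condition~\ref{c:deg}, with $d=1$, once the isolated vertices are deleted. It also has $\ell\sim\mu n$ and $\sum_k(k+1)|q_k^{(n)}-q_k|=O(n^{-1/4})$. The equations defining $\lambda$, $\alpha$ and $\theta$ have simple roots, so $\alpha_n-\alpha$ and $\theta_n-\theta$ are $O(n^{-1/4})$. The replacements in the corollary therefore change $m_n$ and $\tau_n$ by $o(1)$. Theorem~\ref{t:main} applies along every such sequence, and the corollary follows.
\end{proof}

\end{document}
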